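\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RAM}{\mathrm{RAM}}
\newcommand{\BPHP}{\mathrm{BPHP}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\dom}{\operatorname{dom}}

\title{The complexity of proving Ramsey's theorem\\
with any number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An upper bound $R(t)\le n$ on the Ramsey number can be expressed as the
unsatisfiability of a CNF formula. We show that, for
$k\le(\frac14-\epsilon)t$, refuting this formula in $k$-DNF resolution takes
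length doubly exponential in $t$, \emph{however large $n$ is}. For resolution
we obtain the bound $2^{\Omega(R(t))}$ and for $2$-DNF resolution the bound
$2^{R(t)^{1-o(1)}}$, whatever the value of $R(t)$ may be. In place of a random
restriction, the proof uses a polynomial which vanishes wherever some line of
the refutation is hard to evaluate.
\end{abstract}

\section*{Introduction}

A weaker statement can have a much shorter proof. The pigeonhole principle with
$N$ holes is the standard example. With $N+1$ pigeons its resolution proofs
have length exponential in $N$, but with enough pigeons there are proofs of
length $2^{O(\sqrt{N\log N})}$~\cite{bp97}. Showing that no number of pigeons
makes the principle easy required new methods~\cite{raz04,razborov03}. For
$\Res(k)$, the extension of resolution which works with $k$-DNFs, the usual
tool is a switching lemma~\cite{sbi04,razborov15}. To apply one, we must be
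able to fix a noticeable fraction of the variables at random.

Here we ask the corresponding question about Ramsey's theorem. Let $R(t)$ be
the least $n$ such that every two-colouring of the pairs from $n$ vertices has
a homogeneous set of size $t$. Is there \emph{any} $n$ for which the statement
$R(t)\le n$ has a short proof in resolution, or in $\Res(k)$? We show that
there is not. For every $n$, and every $k$ up to almost $t/4$, a $\Res(k)$ proof
has $2^{2^{\Omega(t)}}$ lines. This is optimal up to the constant in the top
exponent. Notice that, once $n$ is large, randomly colouring a constant
fraction of the pairs already produces a homogeneous set, so such a restriction
makes the formula trivial.

Krishnamurthy and Moll~\cite{km81} proposed the case $n=R(t)$ as a hard
tautology, and showed that it needs resolution width $\Omega(R(t))$.
Kraj\'{\i}\v{c}ek~\cite{kra11} proved that this case needs bounded depth Frege
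proofs of size $2^{R(t)^{\Omega(1)}}$. His argument depends on $n$ being
critical, and indeed for $n=4^t$ there are bounded depth proofs of
quasipolynomial size~\cite{pud91,kra11}. He asked about the complexity of the
case $n=4^t$ in resolution and in its extension by conjunctions of logarithmic
size~\cite{kra01,kra11}. Pudl\'ak~\cite{pud12} answered the question for
resolution, with the lower bound $2^{n^{1/4-o(1)}}$. We are not aware of an
earlier superpolynomial bound for this formula in daglike $\Res(2)$, or of a
doubly exponential bound in resolution that holds for all $n$. For $n=4^t$ our
result gives an exponential bound for conjunctions of size up to
$(\frac18-\epsilon)\log n$. It does not cover longer conjunctions, and so
leaves part of Kraj\'{\i}\v{c}ek's question undecided (see
Section~\ref{sec:open}).

For resolution and $\Res(2)$ we prove more, namely bounds in terms of the
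unknown number $R(t)$ itself. In particular the formula of Krishnamurthy and
Moll needs resolution length $2^{\Omega(n)}$. Our method also applies to the
binary pigeonhole principle with $N$ holes. Dantchev, Galesi, Ghani and
Martin~\cite{dggm24} proved exponential $\Res(k)$ bounds for it for any number
of pigeons and $k\le(\log N)^{1/2-\epsilon}$. Recently Pang~\cite{pang26}
reached $k=\epsilon\log N$ for $O(N)$ pigeons. We reach
$k=(\frac12-\epsilon)\log N$ for any number of pigeons.

\medskip

Section~\ref{sec:defs} contains the precise statements, some open problems and
the general method, with the pigeonhole principle as a first example.
Section~\ref{sec:random} applies the method using a random graph, which gives
the bound for $\Res(k)$. Section~\ref{sec:ramsey} applies it using a Ramsey
graph of the largest possible size. There we also need a theorem of Erd\H{o}s
and Szemer\'edi~\cite{es72} on the density of such graphs.

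\section{Definitions and results}\label{sec:defs}

A \emph{term} is a conjunction of literals, and a \emph{$k$-DNF} is a
disjunction of terms with at most $k$ literals each. A \emph{refutation} of a
CNF $F$ is a sequence of DNFs, called \emph{lines}, which ends with the empty
disjunction and in which every line is a clause of $F$ or a logical consequence
of at most two earlier lines. Its \emph{length} is the number of lines. We
write $L_k(F)$ for the least length of a refutation of $F$ made of $k$-DNFs,
and put $L_k(F)=\infty$ if there is none. The rules of $\Res(k)$~\cite{kra01}
are sound and have at most two premises. So a lower bound on $L_k(F)$ is a
lower bound for $\Res(k)$, and for $k=1$ it is a lower bound for resolution.
Logarithms are to base~$2$.

A \emph{colouring} of a set assigns a colour $0$ or $1$ to each pair of its
elements. A subset is \emph{homogeneous} if all its pairs have the same colour.

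\begin{definition}[Ramsey formula]
The CNF $\RAM(n,t)$ has a variable $e_{uv}$ for each pair
$\{u,v\}\subseteq[n]$. For each $K\subseteq[n]$ of size $t$ it has the two
clauses
\[
\bigvee_{\{u,v\}\subseteq K} e_{uv}
\qquad\text{and}\qquad
\bigvee_{\{u,v\}\subseteq K}\neg e_{uv}.
\]
\end{definition}

The formula is unsatisfiable exactly when $n\ge R(t)$. Increasing $n$ only adds
clauses, so it can only make refutations shorter. Searching through all
colourings of the first $R(t)$ vertices gives an upper bound.

\begin{proposition}\label{pro:upper}
If $n\ge R(t)$ then $L_k(\RAM(n,t))\le 2^{R(t)^2}$ for every $k\ge1$.
\end{proposition}

Our main result is the following. It is proved in Section~\ref{sec:random}.

\begin{theorem}\label{thm:main}
For all sufficiently large $t$, all $1\le k\le t/4$ and all $n$,
\[
L_k(\RAM(n,t))\ \ge\ \frac12\exp\left(\frac{2^{t/2-2k}}{400k^2}\right).
\]
\end{theorem}

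Recall that $2^{t/2}<R(t)\le4^t$ for $t\ge3$ (see~\cite{erdos47}). So for fixed
$\epsilon>0$, all $k\le(\frac14-\epsilon)t$ and all $n\ge R(t)$, the least
length is $2^{2^{\Theta(t)}}$. For $n=4^t$ and $k=o(\log n)$ the lower bound
reads $2^{n^{1/4-o(1)}}$, which is the bound that~\cite{pud12} gives for $k=1$.

For $k\le2$ we can replace $2^{t/2}$ by the true Ramsey number. This is proved
in Section~\ref{sec:ramsey}.

\begin{theorem}\label{thm:extremal}
There is a constant $c>0$ such that, for every $\epsilon>0$, all sufficiently
large $t$ and all $n$,
\[
L_1(\RAM(n,t))\ge 2^{cR(t)}
\qquad\text{and}\qquad
L_2(\RAM(n,t))\ge 2^{R(t)^{1-\epsilon}}.
\]
\end{theorem}

Finally, let $N\ge2$ be a power of two. The binary pigeonhole formula
$\BPHP^m_N$ has $\log N$ variables for each of $m$ pigeons, which spell out the
name of its hole. For each hole and each two pigeons it has a clause saying
that they are not both in this hole.

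\begin{theorem}\label{thm:bphp}
For all $m$ and all $1\le k\le\log N$,
\[
L_k(\BPHP^m_N)\ \ge\ \frac12\exp\left(\frac{N}{96k^24^k}\right).
\]
\end{theorem}

For constant $k$ this is tight up to the constant in the exponent, since for
$m>N$ there are treelike resolution refutations of length
$2^{O(N)}$~\cite{dggm24}.

\subsection{Open problems}\label{sec:open}

Theorem~\ref{thm:main} says nothing once $k$ exceeds $t/4$. In
Kraj\'{\i}\v{c}ek's system $R(\log)$ a conjunction may be as long as the
logarithm of the size of the whole proof. For $\RAM(4^t,t)$ this allows $k$ of
order $t^2$ even in proofs of size polynomial in the formula. We do not
determine the complexity of Ramsey's theorem in that system.

Our method needs every term which can still be satisfied to have a reasonable
chance of being satisfied. For this reason it gives nothing for the usual,
unary, pigeonhole formula, where a single positive literal has probability
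$1/N$.

It would also be good to close the gap between the exponents $R(t)$ in
Theorem~\ref{thm:extremal} and $R(t)^2$ in Proposition~\ref{pro:upper}, and to
extend Theorem~\ref{thm:extremal} to $k\ge3$.

\subsection{Placements and thick sets}

Fix a finite set $V$ of \emph{pigeons} and a set $[N]$ of \emph{holes}. We
write $x=(x_v)_{v\in V}$ for a total map from pigeons to holes, and
$\rho,\sigma$ for partial maps. The \emph{size} $|\rho|$ is the size of the
domain of $\rho$. A partial map \emph{satisfies} a Boolean function on $[N]^V$
if the function is $1$ on all total maps which extend it, and \emph{falsifies}
the function if it is $0$ on all of them.

We also fix a reflexive and symmetric relation of \emph{conflict} between
holes, under which each hole conflicts with at most $\Delta$ holes, counting
itself. A \emph{placement} is a partial map which sends distinct pigeons to
holes that do not conflict. Until Section~\ref{sec:ramsey} conflict is just
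equality, so that $\Delta=1$ and a placement is a partial injection.

We will be given a list of partial maps that we want to avoid, and we will need
to stay free to move any pigeon out of a conflict. The next lemma shows that
this is possible, under a condition in which the number of pigeons plays no
part.

\begin{lemma}\label{lem:thick}
Let $1\le\ell\le N$ be an integer, and let $\mathcal E$ be a set of partial
maps with $\sum_{\rho\in\mathcal E}\ell^{-|\rho|}<1$. Then there is a non-empty
set $X\subseteq[N]^V$ with the following properties.
\begin{enumerate}
\item No member of $X$ extends a member of $\mathcal E$.
\item For every $x\in X$ and $v\in V$, there are at least $N-\ell+1$ members of
$X$ which agree with $x$ on all pigeons other than $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the real polynomials in variables $(z_v)_{v\in V}$ which have degree
less than $\ell$ in each variable. They form a space of dimension $\ell^{|V|}$.
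For a partial map $\rho$, substituting $\rho(v)$ for $z_v$ for all
$v\in\dom\rho$ is a linear map from this space to a space of dimension
$\ell^{|V|-|\rho|}$. Summed over $\rho\in\mathcal E$, these dimensions come to
less than $\ell^{|V|}$. Hence some non-zero polynomial $g$ is sent to zero by
all these substitutions.

Let $X=\{x\in[N]^V : g(x)\ne0\}$. This is non-empty because $g$ has degree less
than $N$ in each variable, and it has property~1 by the choice of $g$. If
$x\in X$ and we substitute $x_u$ for $z_u$ for all $u\ne v$, we are left with a
non-zero polynomial in $z_v$. It has at most $\ell-1$ roots, which gives
property~2.
\end{proof}

Sets with property~2 are called \emph{thick} by Raz and McKenzie~\cite{rm99}.
The dimension count is a dual form of the one in Razborov's resolution lower
bound for the weak functional pigeonhole principle~\cite{razborov03}. A single
polynomial which kills the errors of all the lines of a proof is also used by
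Braun~\cite{braun26} and Pang~\cite{pang26}. Their polynomials have low total
degree, while ours is only bounded in each variable separately.

\subsection{Refutations with dense terms}\label{sec:method}

Suppose that each variable of a CNF $F$ is assigned a Boolean function on
$[N]^V$. Then every formula in these variables becomes a Boolean function on
$[N]^V$. We call the assignment an \emph{interpretation} of $F$ if no placement
falsifies a clause of $F$.

\begin{definition}\label{def:dense}
Let $w\ge1$ be an integer and let $0<\delta\le1$. A term $T$ is
\emph{$(w,\delta)$-dense} if it depends only on a set $V(T)$ of at most $w$
pigeons, and the following holds. Let $\rho$ be any placement which does not
falsify $T$ and for which
\begin{equation}\label{eq:small}\tag{$\star$}
|\dom\rho\cup V(T)|\le\frac{\delta N}{12w\Delta}.
\end{equation}
Extend $\rho$ by sending the pigeons of $V(T)\setminus\dom\rho$ to independent,
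uniformly random holes. Then with probability at least $\delta$ the result is a
placement which satisfies $T$.
\end{definition}

When we check this definition, we will use~\eqref{eq:small} only to say that at
most $\delta N/(12w)$ holes conflict with an occupied hole. All our lower
bounds are instances of the next theorem.

\begin{theorem}\label{thm:dense}
Suppose that $F$ has an interpretation, and a refutation in which every term is
$(w,\delta)$-dense. Then the refutation has length at least
\[
\frac12\exp\left(\frac{\delta^2N}{24w^2\Delta}\right).
\]
\end{theorem}

For the proof, put
\[
r=\left\lfloor\frac{\delta N}{12w^2\Delta}\right\rfloor
\qquad\text{and}\qquad D=wr.
\]
We first approximate each line by its usual term-by-term decision tree, cut off
after $r$ terms. By a \emph{tree} we mean a tree whose nodes are placements,
with the empty placement at the root. An internal node $\rho$ \emph{queries} a
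pigeon $v\notin\dom\rho$, and its children are all the placements with domain
$\dom\rho\cup\{v\}$ which extend $\rho$. The \emph{weight} of a node $\rho$ is
$N^{-|\rho|}$. A node is \emph{undecided} for a line $A$ if it neither
satisfies nor falsifies $A$.

\begin{lemma}\label{lem:tree}
Let $A$ be a disjunction of $(w,\delta)$-dense terms. There is a tree of depth
at most $D$ in which the leaves undecided for $A$ have total weight at most
$e^{-\delta r}$.
\end{lemma}

\begin{proof}
We start with just the root and grow the tree in $r$ rounds. In each round we
treat every undecided leaf $\rho$ as follows. Since $\rho$ does not falsify
$A$, there is a term $T$ of $A$ which it does not falsify. Below $\rho$ we
query all the pigeons of $V(T)\setminus\dom\rho$.

Each round adds at most $w$ to the depth. So the depth never exceeds $D$, and
\eqref{eq:small} holds for $\rho$ and $T$. By density, the new leaves below
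$\rho$ which satisfy $T$ have total weight at least $\delta N^{-|\rho|}$. These
leaves satisfy $A$. All the new leaves below $\rho$ together have weight at
most $N^{-|\rho|}$. Hence each round multiplies the total weight of the
undecided leaves by at most $1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We show that the length $L$ is at least $e^{\delta r/2}$. This is enough, since
$\delta r/2\ge\delta^2N/(24w^2\Delta)-1/2$. Suppose that $L<e^{\delta r/2}$.

Fix a tree for each line using Lemma~\ref{lem:tree}. Let $\mathcal E$ consist
of the leaves of these trees which are undecided for their own line. Put
$\ell=N-3D\Delta$. We have $3D\Delta/N\le1/4$, and $1-y\ge e^{-2y}$ for
$0\le y\le1/2$. Therefore
\[
\left(\frac N\ell\right)^{D}
\le\exp\left(\frac{6D^2\Delta}{N}\right)
=\exp\left(\frac{6w^2r^2\Delta}{N}\right)
\le e^{\delta r/2}.
\]
Every member of $\mathcal E$ has size at most $D$, so
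\[
\sum_{\rho\in\mathcal E}\ell^{-|\rho|}
\le\left(\frac N\ell\right)^{D}\sum_{\rho\in\mathcal E}N^{-|\rho|}
\le e^{\delta r/2}\cdot L\,e^{-\delta r}<1.
\]
Let $X$ be the set given by Lemma~\ref{lem:thick}. Say that a placement is
\emph{live} if some member of $X$ extends it. (The members of $X$ need not be
placements themselves.) Live placements have three properties.
\begin{enumerate}
\item The empty placement is live, and so is every restriction of a live
placement.
\item No member of $\mathcal E$ is live.
\item If $\sigma$ is live, $|\sigma|\le3D$ and $v\notin\dom\sigma$, then
$\sigma$ extends to a live placement with domain $\dom\sigma\cup\{v\}$.
\end{enumerate}
The first two are immediate. For the third, take $x\in X$ extending $\sigma$.
There are at least $3D\Delta+1$ holes to which we can send $v$, leaving the
rest of $x$ unchanged, and still have a member of $X$. At most $3D\Delta$ holes
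conflict with a hole used by $\sigma$, so one of these choices gives a
placement.

It follows that we can evaluate any line $B$, starting from any live $\sigma$
of size at most $2D$. We walk down the tree of $B$. If the queried pigeon is
already placed we use its current hole, and otherwise we first place it using
property~3. At each step the answers given so far form a restriction of our
current placement, so they form a node of the tree. We finish with a live
placement $\sigma'\supseteq\sigma$, of size at most $|\sigma|+D$, which extends
a leaf. This leaf is live, so it is not in $\mathcal E$. Thus $\sigma'$ either
satisfies or falsifies $B$, and in the second case $B$ is already falsified by
a live placement of size at most $D$, namely the leaf.

We now show, by induction along the refutation, that no line is falsified by a
live placement of size at most $D$. For the clauses of $F$ this holds because
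we have an interpretation. Let $A$ be a consequence of at most two earlier
lines, and suppose that $A$ is falsified by a live $\sigma$ with
$|\sigma|\le D$. Starting from $\sigma$, evaluate the premises one after the
other. By the inductive hypothesis, the resulting placement satisfies each
premise. It extends $\sigma$, so it falsifies $A$. Any total map extending it
now gives a truth assignment which makes the premises true and $A$ false. This
is impossible, and the induction is complete.

But the last line is falsified by the empty placement, which is live.
\end{proof}

\subsection{The binary pigeonhole formula}

\begin{proof}[Proof of Theorem~\ref{thm:bphp}]
Take $V=[m]$, let conflict be equality, and interpret the variables of pigeon
$v$ as the bits of the name of $x_v$. Given a placement and two pigeons, there
is a total map which extends the placement and sends these two pigeons to
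different holes. So this is an interpretation.

We claim that every term $T$ with at most $k$ literals is $(w,\delta)$-dense
for $w=k$ and $\delta=2^{-k-1}$. Let $V(T)$ be the set of pigeons it mentions,
and let $\rho$ be as in Definition~\ref{def:dense}. Then $T$ is consistent, and
its literals about pigeons in $\dom\rho$ are true. Place the other pigeons of
$V(T)$ one at a time. If $T$ prescribes $j$ bits for the current pigeon, then
$2^{-j}N$ holes have these bits, and at most $2^{-k}N/(24k)$ holes are
occupied. The numbers $j$ add up to at most $k$. So the probability that every
pigeon goes to an unoccupied hole with the right bits is at least
\[
2^{-k}\left(1-\frac1{24k}\right)^{k}\ge\delta.
\]
Now apply Theorem~\ref{thm:dense}.
\end{proof}

\subsection{The Ramsey formula}\label{sec:host}

We call a colouring $\chi$ of $[N]$ a \emph{host} if $N\ge t$ and $\chi$ has no
homogeneous set of size $t$. As in Kraj\'{\i}\v{c}ek's reduction~\cite{kra01},
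we treat the vertices of $\RAM(n,t)$ as pigeons and the vertices of a host as
holes. That is, we take $V=[n]$ and interpret $e_{uv}$ as $\chi(x_u,x_v)$ if
$x_u\ne x_v$, and as $0$ otherwise. Given a placement and a set $K$ of $t$
pigeons, there is a total map which extends the placement and is injective on
$K$. The image of $K$ is not homogeneous, so both clauses for $K$ are true.
Hence this is an interpretation, for any conflict relation.

We will check density in the following way. Let $T$ be a term with at most $k$
literals, let $V(T)$ be the set of at most $2k$ vertices it mentions, and let
$\rho$ be as in Definition~\ref{def:dense}. Then $T$ is consistent, and its
literals with both ends in $\dom\rho$ are true. Place the other vertices of
$V(T)$ one at a time. When we come to $v$, the term prescribes the colours of
the pairs joining $v$ to some number $j(v)$ of vertices placed earlier. Each
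literal is counted at most once, so $\sum_vj(v)\le k$.

Call a hole \emph{suitable} for $v$ if it conflicts with no occupied hole and
is joined in the prescribed colours to the holes of these $j(v)$ vertices. If
every vertex goes to a suitable hole, the result is a placement which satisfies
$T$. So it only remains to choose a host in which there are always many
suitable holes.

\section{Lower bounds from the random graph}\label{sec:random}

We prove Theorem~\ref{thm:main}. The host is the random colouring of
Erd\H{o}s~\cite{erdos47}, and we need only one standard property of it.

\begin{lemma}\label{lem:random}
Let $t$ be sufficiently large, $1\le k\le t/4$ and $N=\lfloor2^{t/2}\rfloor$.
There is a host on $[N]$ with the following property. For any $0\le j\le k$,
any distinct holes $a_1,\dots,a_j$ and any colours $c_1,\dots,c_j$, there are
at least $(1-\frac1{8k})2^{-j}N$ other holes $b$ with $\chi(a_i,b)=c_i$ for
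all $i$.
\end{lemma}

\begin{proof}
Choose $\chi$ uniformly at random. The expected number of homogeneous sets of
size $t$ is
\[
2\binom Nt2^{-\binom t2}\le\frac{2^{1+t/2}}{t!}=o(1).
\]
Fix the holes $a_i$ and the colours $c_i$. The number of holes $b$ as in the
statement has a binomial distribution with mean $\mu=2^{-j}(N-j)$. For large
$t$ we have $\mu\ge(1-\frac1{16k})2^{-j}N$ and $\mu\ge2^{t/4-1}$. By the
Chernoff bound, the number is at least
\[
\left(1-\frac1{16k}\right)\mu\ \ge\ \left(1-\frac1{8k}\right)2^{-j}N
\]
except with probability at most $\exp(-\mu/(512k^2))$. There are at most
$(k+1)(2N)^k=2^{O(t^2)}$ choices of holes and colours, so the probability that
any of them fails is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the host from Lemma~\ref{lem:random} and let conflict be equality. Put
$w=2k$ and $\delta=2^{-k-1}$. In the process of Section~\ref{sec:host}, the
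number of occupied holes is never more than
\[
\frac{\delta N}{12w}=\frac{2^{-k}N}{48k}.
\]
So if all earlier vertices went to suitable holes, then at least
$(1-\frac1{4k})2^{-j(v)}N$ holes are suitable for $v$. There are at most $2k$
vertices to place. The probability that they all go to suitable holes is
therefore at least
\[
\left(1-\frac1{4k}\right)^{2k}2^{-k}\ge\delta.
\]
Thus every term with at most $k$ literals is $(w,\delta)$-dense. By
Theorem~\ref{thm:dense},
\[
L_k(\RAM(n,t))\ge\frac12\exp\left(\frac{N}{384k^24^k}\right),
\]
and $N/384\ge2^{t/2}/400$ for large $t$.
\end{proof}

\section{Lower bounds from extremal Ramsey graphs}\label{sec:ramsey}

We prove Theorem~\ref{thm:extremal}. By the definition of $R(t)$ there is a
host with $R(t)-1$ vertices, but it need not have the property in
Lemma~\ref{lem:random}. We will pass to a part of it which has a weak form of
this property. Pr\"omel and R\"odl~\cite{pr99} showed that every Ramsey graph
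has a large part in which all pairs of large sets have density bounded away
from $0$ and $1$. The technique of using such a part in place of a random graph
in a resolution lower bound is due to Lauria, Pudl\'ak, R\"odl and
Thapen~\cite{lprt17}. We need an unbalanced version of the Pr\"omel--R\"odl
lemma, in which we keep a constant fraction of the vertices and one of the two
sets may be very small. We derive it from the following theorem.

\begin{theorem}[\cite{es72}]\label{thm:es}
For every $C>0$ there is $0<\gamma\le1/2$ such that the following holds for all
sufficiently large finite sets $U$. If a colouring of $U$ has no homogeneous
set of size at least $C\log|U|$, then each colour is used on at least
$\gamma\binom{|U|}2$ pairs.
\end{theorem}

Say that a vertex $b$ is \emph{$\beta$-exceptional} for a set $A$ if, for one
of the two colours, fewer than $\beta|A|$ members of $A$ are joined to $b$ in
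that colour.

\begin{lemma}\label{lem:subgraph}
For every $0<\epsilon\le1/2$ there are $\beta,\eta\in(0,1)$ such that the
following holds for all sufficiently large $t$. Let $\chi$ be a host with
$M=R(t)-1$ vertices, and let $q=\lceil M^\epsilon\rceil$. Then there is a set
$S$ of at least $\eta M$ vertices such that, for every $A\subseteq S$ with
$|A|\ge\beta|S|$, fewer than $2q$ members of $S$ are $\beta$-exceptional
for~$A$.
\end{lemma}

\begin{proof}
Let $C=3/\epsilon$. Since $R(t)>2^{t/2}$, we have $t\le C\log q$ for large $t$.
Take $\gamma$ from Theorem~\ref{thm:es} and put
\[
\beta=\gamma/16,\qquad p=\lceil8/\gamma\rceil,\qquad\eta=(\beta/4)^{2p}.
\]
We may assume that $t$ is large enough that $q\le\beta\eta M/4$.

Suppose that there is no such set $S$. We construct sets
$S_0\supseteq S_1\supseteq\dots\supseteq S_{2p}$ with $|S_i|\ge(\beta/4)^iM$,
starting with the set of all vertices. Given $S_i$ with $i<2p$, by assumption
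there is $A\subseteq S_i$ with $|A|\ge\beta|S_i|$ for which at least $2q$
members of $S_i$ are $\beta$-exceptional. Choose a set $B_i$ of $q$ of them
which are exceptional because of the same colour $c_i$. Fewer than $\beta q|A|$
pairs in $A\times B_i$ have colour $c_i$. So at least half of the members of
$A$ are joined in colour $c_i$ to at most $2\beta q$ members of $B_i$. Let
$S_{i+1}$ consist of these members of $A$, leaving out any that lie in $B_i$.
Then
\[
|S_{i+1}|\ge\frac\beta2|S_i|-q\ge\frac\beta4|S_i|.
\]

If $i<j$ then $B_j\subseteq S_{i+1}$. Hence the sets $B_0,\dots,B_{2p-1}$ are
disjoint, and at most $2\beta q^2$ pairs between $B_i$ and $B_j$ have colour
$c_i$. Choose $p$ of these sets which have the same colour $c_i$, and let $U$
be their union. Then $|U|=pq$, and the number of pairs in $U$ with this colour
is at most
\[
p\,\frac{q^2}2+\binom p2\,2\beta q^2
\le\left(\frac1{2p}+\beta\right)|U|^2
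\le\frac\gamma8|U|^2
<\gamma\binom{|U|}2.
\]
But $U$ has no homogeneous set of size $t$, and $t\le C\log|U|$. This
contradicts Theorem~\ref{thm:es}.
\end{proof}

There may still be pairs of vertices in $S$ with very few common neighbours of
some kind. We deal with these pairs by declaring them to be in conflict.

\begin{corollary}\label{cor:host}
For every $0<\epsilon\le1/2$ there is $0<\alpha\le1$ such that, for all
sufficiently large $t$, there are a host with $N\ge\alpha R(t)$ holes and a
conflict relation with $\Delta\le8R(t)^\epsilon$ which have the following
properties.
\begin{enumerate}
\item For every hole $a$ and colour $c$, at least $\alpha N$ holes $b$ have
$\chi(a,b)=c$.
\item For all holes $a,a'$ which do not conflict and all colours $c,c'$, at
least $\alpha N$ holes $b$ have $\chi(a,b)=c$ and $\chi(a',b)=c'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\beta$, $\eta$, $q$ and $S$ from Lemma~\ref{lem:subgraph}, and put
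$\alpha=\min(\beta^2/2,\eta/4)$. As holes we take the members of $S$ which are
not $\beta$-exceptional for $S$. This discards fewer than $2q$ vertices, and
$2q\le\beta^2|S|/2$ for large $t$. In particular the number $N$ of holes is at
least $|S|/2\ge\alpha R(t)$, which is at least $t$.

For a hole $a$, let $\Gamma_c(a)$ be the set of members of $S$ joined to $a$ in
colour $c$. Then $|\Gamma_c(a)|\ge\beta|S|$. Say that holes $a$ and $a'$
conflict if $a=a'$, or if
\[
|\Gamma_c(a)\cap\Gamma_{c'}(a')|<\beta^2|S|
\]
for some colours $c,c'$. This relation is reflexive and symmetric. If $a'\ne a$
conflicts with $a$, then $a'$ is $\beta$-exceptional for $\Gamma_0(a)$ or for
$\Gamma_1(a)$. So by the lemma we can take $\Delta=4q\le8R(t)^\epsilon$.

In both~1 and~2, at least $\beta^2|S|$ members $b$ of $S$ have the required
colours. At least $\beta^2|S|-2q\ge\alpha N$ of them are holes.
\end{proof}

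\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
We begin with $k=2$, and may assume that $\epsilon\le1$. Take the host and the
conflict relation given by Corollary~\ref{cor:host} for $\epsilon/2$. Put $w=4$
and $\delta=(\alpha/2)^4$.

Consider the process of Section~\ref{sec:host} for a term with at most two
literals, and suppose that all vertices before $v$ went to suitable holes. We
have $j(v)\le2$, and if $j(v)=2$ then the two holes concerned do not conflict.
So at least $\alpha N$ holes are joined to the holes concerned in the
prescribed colours. At most $\delta N/(12w)\le\alpha N/2$ holes conflict with
an occupied hole. Hence at least $\alpha N/2$ holes are suitable for $v$. There
are at most four vertices to place, so the term is $(w,\delta)$-dense. By
Theorem~\ref{thm:dense},
\[
L_2(\RAM(n,t))
\ge\frac12\exp\left(\frac{\delta^2N}{384\Delta}\right)
\ge\frac12\exp\left(\frac{\delta^2\alpha}{3072}\,R(t)^{1-\epsilon/2}\right).
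\]
Since $\alpha$ and $\delta$ depend only on $\epsilon$, this is at least
$2^{R(t)^{1-\epsilon}}$ for large $t$.

For $k=1$, take the host given by Corollary~\ref{cor:host} for $\epsilon=1/2$,
so that $\alpha$ is an absolute constant, but let conflict be equality. Now
$j(v)\le1$, so the argument above needs only property~1 of the corollary. It
shows that every term with at most one literal is $(w,\delta)$-dense, with $w$
and $\delta$ defined as before and $\Delta=1$. Therefore
\[
L_1(\RAM(n,t))\ge\frac12\exp\left(\frac{\delta^2\alpha}{384}\,R(t)\right),
\]
which is at least $2^{cR(t)}$ for an absolute constant $c>0$ and all large $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{braun26}
K.~Braun.
An exponential lower bound for the bit pigeonhole principle in resolution over
parities. arXiv:2609.23015, 2026.

\bibitem{bp97}
S.~Buss and T.~Pitassi.
Resolution and the weak pigeonhole principle.
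In \emph{Computer Science Logic (CSL '97)}, LNCS 1414, pages 149--156, 1998.

\bibitem{dggm24}
S.~Dantchev, N.~Galesi, A.~Ghani and B.~Martin.
Proof complexity and the binary encoding of combinatorial principles.
\emph{SIAM Journal on Computing}, 53, 2024. arXiv:2008.02138.

\bibitem{erdos47}
P.~Erd\H{o}s.
Some remarks on the theory of graphs.
\emph{Bulletin of the American Mathematical Society}, 53:292--294, 1947.

\bibitem{es72}
P.~Erd\H{o}s and E.~Szemer\'edi.
On a Ramsey type theorem.
\emph{Periodica Mathematica Hungarica}, 2:295--299, 1972.

\bibitem{kra01}
J.~Kraj\'{\i}\v{c}ek.
On the weak pigeonhole principle.
\emph{Fundamenta Mathematicae}, 170:123--140, 2001.

\bibitem{kra11}
J.~Kraj\'{\i}\v{c}ek.
A note on propositional proof complexity of some Ramsey-type statements.
\emph{Archive for Mathematical Logic}, 50:245--255, 2011.

\bibitem{km81}
B.~Krishnamurthy and R.~N. Moll.
Examples of hard tautologies in the propositional calculus.
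In \emph{Proc.\ 13th ACM Symposium on Theory of Computing}, pages 28--37, 1981.

\bibitem{lprt17}
M.~Lauria, P.~Pudl\'ak, V.~R\"odl and N.~Thapen.
The complexity of proving that a graph is Ramsey.
\emph{Combinatorica}, 37:253--268, 2017.

\bibitem{pang26}
S.~Pang.
A degree--size relation for resolution over polynomials.
arXiv:2610.00837, 2026.

\bibitem{pr99}
H.~J. Pr\"omel and V.~R\"odl.
Non-Ramsey graphs are $c\log n$-universal.
\emph{Journal of Combinatorial Theory, Series A}, 88:379--384, 1999.

\bibitem{pud91}
P.~Pudl\'ak.
Ramsey's theorem in bounded arithmetic.
In \emph{Computer Science Logic (CSL '90)}, LNCS 533, pages 308--317, 1991.

\bibitem{pud12}
P.~Pudl\'ak.
A lower bound on the size of resolution proofs of the Ramsey theorem.
\emph{Information Processing Letters}, 112:610--611, 2012.

\bibitem{raz04}
R.~Raz.
Resolution lower bounds for the weak pigeonhole principle.
\emph{Journal of the ACM}, 51:115--138, 2004.

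\bibitem{rm99}
R.~Raz and P.~McKenzie.
Separation of the monotone NC hierarchy.
\emph{Combinatorica}, 19:403--435, 1999.

\bibitem{razborov03}
A.~A. Razborov.
Resolution lower bounds for the weak functional pigeonhole principle.
\emph{Theoretical Computer Science}, 303:233--243, 2003.

\bibitem{razborov15}
A.~A. Razborov.
Pseudorandom generators hard for $k$-DNF resolution and polynomial calculus
resolution.
\emph{Annals of Mathematics}, 181:415--472, 2015.

\bibitem{sbi04}
N.~Segerlind, S.~Buss and R.~Impagliazzo.
A switching lemma for small restrictions and lower bounds for $k$-DNF
resolution.
\emph{SIAM Journal on Computing}, 33:1171--1200, 2004.

\end{thebibliography}

\end{document}
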